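\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathsf{OPT}}

\title{On the Robustness of Dynamic Pricing in Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dynamic pricing for unit-demand buyers who optimize only approximately, or whose values the seller knows only approximately. Cohen-Addad {\em et al.} [EC'16] showed that a seller who updates prices between arrivals can obtain the optimal welfare, provided that values are known exactly and buyers respond exactly. Such prices may have to steer $n$ buyers by margins of order $1/n$. For larger errors, the best guarantee we know of is half of the optimal welfare, which static prices already achieve.

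On the positive side, we show that nearly all of the welfare can be recovered. Suppose that values lie in $[0,1]$ and every buyer may pick any option whose utility is within $\delta$ of her best. We give a randomized dynamic pricing scheme whose expected loss is $O\big(n\sqrt{\delta\log(n/\delta)}\big)$. The loss per buyer therefore vanishes as soon as $\delta=o(1/\log n)$, with no assumption on the supply or on the structure of the values. The same bound shows that $O(\varepsilon^{-2}\log(n/\varepsilon))$ price levels suffice for a loss of $\varepsilon$ per buyer.

On the negative side, we show that robustness requires leaving equilibrium. Any scheme that posts Walrasian prices in every round can lose a constant fraction of the welfare, already for $\delta=O(1/n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a market with indivisible items and $n$ unit-demand buyers. Buyer $i$ has a value $w_{ij}\in[0,1]$ for item $j$. Buyers arrive one at a time, in an order that the seller does not control. Each of them looks at the posted prices and takes an available item or leaves empty-handed. The seller's goal is to maximize social welfare.

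Walrasian prices support an optimal allocation in this market~\cite{SS71}, but they leave buyers indifferent, and a buyer who breaks a tie the wrong way can destroy welfare~\cite{CEFF16,HMRRV16}. Cohen-Addad {\em et al.}~\cite{CEFF16} showed that the problem disappears under {\em dynamic pricing}, where prices are recomputed after every arrival. Their prices make each buyer strictly prefer a choice that extends to an optimal allocation over every choice that does not.

These strict preferences can be very slight. Consider the {\em path market}, in which buyer $i<n$ has value $1$ for items $i$ and $i+1$, buyer $n$ has value $1$ for item $n$, and all other values are $0$. The only optimal allocation gives item $i$ to buyer $i$. To enforce it the seller needs $p_1<p_2<\dots<p_n<1$, so some buyer is steered by a margin below $1/(n-1)$. A margin of this size does not survive an error in the seller's estimate of the values, a rounding of the prices, or a buyer who ignores small differences.

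Static prices at half of the matched values~\cite{FGL15} are insensitive to all of this. If every buyer picks an option within $\delta$ of her best, they still yield welfare $\OPT/2-\delta n$. So there is a gap between a robust guarantee of one half and a fragile guarantee of one. Roughgarden, Talgam-Cohen and Vondr\'ak~\cite{RTV17} asked in general which welfare guarantees survive when valuations are specified only approximately. For dynamic pricing the question reads as follows, and to our knowledge it has not been answered:
\begin{quote}
\textit{Can posted prices achieve nearly optimal welfare when the errors are much larger than $1/n$?}
\end{quote}

\subsection{Our Results and Techniques}

We answer the question affirmatively, for errors as large as $o(1/\log n)$. Call a buyer a {\em $\delta$-buyer} if she chooses an option whose utility is within $\delta$ of the best available one. An adversary may make this choice for her after seeing the prices. The adversary also chooses the arrival order, adaptively, but must commit to the next buyer before that round's prices are drawn. Our main result is the following.

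\begin{theorem}\label{thm:main}
For every market with $n$ unit-demand buyers and values in $[0,1]$, and every $\delta\in(0,1]$, there is a randomized dynamic pricing scheme with positive prices whose expected welfare against $\delta$-buyers is at least
\[
\OPT-30\,n\sqrt{\delta\ln(10n/\delta)}.
\]
If at most $k$ of the buyers choose arbitrarily instead, the bound drops by at most $2k$.
\end{theorem}

A loss of $\delta n$ is unavoidable with non-negative prices. To see this, let every buyer value a private item at $\delta$ and decline to buy it. Theorem~\ref{thm:main} has two consequences for buyers who do optimize exactly.

\begin{corollary}\label{cor:main}
Suppose that buyers maximize their utility, and break ties adversarially.
\begin{enumerate}
\item Suppose that the seller knows only estimates $w_{ij}\in[0,1]$ of the true values $v_{ij}\in[0,1]$, and a bound $\eta\in(0,1]$ with $\frac1n\sum_i\max_j|v_{ij}-w_{ij}|\le\eta$. Then there is a scheme whose expected loss, measured in the true values, is $O\big(n(\eta\log(10n/\eta))^{1/3}\big)$.
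\item Suppose that the values are known. For every $\varepsilon\in(0,1/2]$ there is a scheme with expected loss at most $\varepsilon n$ that draws all of its prices from a fixed set of $O(\varepsilon^{-2}\log(n/\varepsilon))$ numbers.
\end{enumerate}
\end{corollary}

With exact buyers, suitably chosen Walrasian prices give an optimal scheme (see~\cite{BBS23}). One might hope that Walrasian prices with the largest possible margins, or random Walrasian prices, are robust as well. Our negative result rules this out.

\begin{theorem}\label{thm:walras}
For every $\delta\in(0,1]$ and every even integer $r\ge 4/\delta$, there is a market with $n=12r$ buyers and values in $\{0,1\}$ with the following property. For every randomized scheme that in each round posts Walrasian prices of the remaining market, there is an adversary against which the expected welfare with $\delta$-buyers is at most $\frac{47}{48}\OPT$.
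\end{theorem}

\subsubsection{Techniques: Positive Results.}

The exact solutions~\cite{CEFF16,BEF20} fix an optimal allocation and write down a {\em preference graph}, with a constraint for each item that a buyer should not take instead of her own. Constraints for harmless deviations are dropped. In the terminology of~\cite{BEF20}, these are the deviations to {\em legal} items. The prices are then a potential function for the remaining constraints. We keep this outline, but we need the potential to satisfy constraints with a margin of $\delta$. As the path market shows, this is impossible when the graph has long paths.

In the path market there is an easy remedy. Let prices climb by $2\delta$ from each item to the next, and reset them every $K$ items, starting from a random offset. A given buyer sits at a reset with probability only $1/K$. In a general market, however, a buyer has many competing items, the paths branch, and there is no common notion of position along which to reset.

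We remove the branching by changing the allocation on which the graph is based. In place of an optimal allocation we sample a matching from a Gibbs distribution with a small temperature, and we declare a deviation harmless unless it is very unlikely under this distribution. The logarithm of the partition function measures the seller's progress, and a harmless choice costs little by this measure. The point of the Gibbs distribution is that it rewards having many alternatives. If forbidden deviations formed many cheap paths, then the matchings that follow these paths would be likely, and the deviations would not have been forbidden. We turn this into a counting lemma (Lemma~\ref{lem:count}). It gives prices under which every buyer has {\em at most one} forbidden option that is close to her own option. What remains of the preference graph has out-degree one, and there the remedy for the path market applies.

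\subsubsection{Techniques: Negative Results.}

Walrasian prices must increase along a long chain of buyers, so most links of the chain are near-ties, and a buyer at a random link makes a mistake with constant probability. One mistake alone is not enough. It leaves a spare buyer and a spare item in the market, and these can absorb later mistakes. We therefore attach dead ends to the chain. Moving the spare buyer and the spare item into dead ends is consistent with an optimal allocation, so Walrasian prices cannot prevent it. The chain is then as rigid as before, and the mistake can be repeated.

\vspace{0.1in}
\noindent{\bf Open problems.} Our guarantee is additive, so it is informative when $\OPT$ is a substantial fraction of $n$. A multiplicative guarantee under relative errors would be stronger. We also do not know whether the logarithm in Theorem~\ref{thm:main} is necessary, or where between $\delta$ and $\sqrt\delta$ the true loss per buyer lies. Our proof needs the next buyer to be chosen independently of the current prices, and it does not give a deterministic scheme. Finally, we make no claim about running time.

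\subsection{Related Work}

Dynamic pricing for welfare was introduced in~\cite{CEFF16}. Berger, Eden and Feldman~\cite{BEF20}, B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS23}, and Pashkovich and Xie~\cite{PX22} extended exact optimality to classes of multi-demand markets, and B\'erczi, Kakimura and Kobayashi~\cite{BKK21} to certain pairs of matroid rank valuations. All of these works assume exact values and exact best responses.

Static prices guarantee half of the optimal welfare~\cite{FGL15}, and cannot guarantee more than $2/3$ for unit-demand buyers~\cite{CEFF16}. For values in $\{0,1\}$, Eden, Feige and Feldman~\cite{EFF19} obtain $0.51$ by imposing a strict order on the items. Hsu {\em et al.}~\cite{HMRRV16} show that minimal Walrasian prices, including prices learned from samples, perform well under genericity and large-supply conditions. Huang~\cite{Huang26} studies how many price levels are needed in Bayesian markets with many copies of each item. We make no assumption on the supply. Areyan Viqueira, Cousins and Greenwald~\cite{ACG21} learn approximate competitive equilibria from noisy values. An equilibrium specifies the allocation as well as the prices, whereas in our setting the buyers choose for themselves.

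Several of our tools are classical. The partition function is that of the monomer--dimer model, and the switching argument in Lemma~\ref{lem:switch} is standard in its study~\cite{HL72}. Our base prices are a smoothed form of the largest Walrasian prices, which equal the marginal contributions of the items~\cite{GS99}. Entropy-regularized prices for fractional matchings appear in Agrawal, Zadimoghaddam and Mirrokni~\cite{AZM18}. The random offset is an instance of the shifting technique of Hochbaum and Maass~\cite{HM85}.

\section{Preliminaries}\label{sec:prelim}

A market $G$ consists of a set of buyers, a set of items, and values $w_{ij}\in[0,1]$. An {\em option} is either an item or the outside option $\bot$, which has value $w_{i\bot}=0$ and price $p_\bot=0$. We write $G-x$ for the market without the buyer or item $x$, with the convention $G-\bot=G$. A matching $M$ gives every buyer $i$ an option $M(i)$, and gives each item to at most one buyer. Its welfare is $\sum_i w_{i,M(i)}$, and $\OPT$ is the largest welfare of a matching in the initial market.

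Given prices $\mathbf p$, the utility of buyer $i$ from option $t$ is $u_{it}=w_{it}-p_t$. Option $t$ is {\em $\delta$-best} if $u_{it}\ge u_{it'}-\delta$ for every available option $t'$. It is {\em best} if this holds with $\delta=0$.

\vspace{0.1in}
\noindent{\bf Dynamic Pricing.} The seller knows the values and the remaining market. There are $n$ rounds, and each proceeds as follows.
\begin{enumerate}
\item The adversary, who knows the scheme and the history, secretly selects a remaining buyer $i$.
\item The seller draws prices for the remaining items, using fresh randomness.
\item The adversary sees the prices and selects a $\delta$-best option $t$ for $i$. The welfare increases by $w_{it}$, and $i$ and $t$ leave the market.
\end{enumerate}
In particular, every arrival order that is fixed in advance is allowed.

\vspace{0.1in}
\noindent{\bf Walrasian Prices.} Non-negative prices are {\em Walrasian} if some matching gives every buyer a best option and leaves only items of price $0$ unsold. We use the standard fact that in this case {\em every} optimal matching gives every buyer a best option~\cite{SS71,GS99}.

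\section{Robust Dynamic Pricing}\label{sec:positive}

In this section we prove Theorem~\ref{thm:main}. Set
\[
L=\frac{10n}{\delta},\qquad \xi=\sqrt{\delta\ln L},\qquad T=\sqrt{\frac{\delta}{\ln L}},\qquad \gamma=4\xi,\qquad \tau=2\xi .
\]
Note that $T\ln L=\xi$ and $T\tau=2\delta$. If $\xi>1/12$ then $30n\xi>n\ge\OPT$ and there is nothing to prove. We therefore assume that $\xi\le1/12$, which gives $\tau\le1/6$ and $L\ge1440$. We also have $n\le L/10$.

At the outset the seller fixes an optimal matching, and prices every item outside it at $3$ in all rounds. Such an item is never $\delta$-best. If one of the $k$ exceptional buyers takes it, we count her as having chosen $\bot$. Hence we may delete these items and assume that there are at most $n$ items.

We first develop the tools, for a fixed remaining market $G$. We then present the scheme.

\subsection{Tools}

\noindent{\bf The Gibbs Distribution.} Let $a_{ij}=e^{(w_{ij}-\gamma)/T}$ for an item $j$, and let $a_{i\bot}=1$. Define
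\[
a(M)=\prod_i a_{i,M(i)},\qquad Z(G)=\sum_{M}a(M),\qquad \Phi(G)=T\ln Z(G),
\]
where the sum is over all matchings of $G$. The {\em Gibbs distribution} picks $M$ with probability $a(M)/Z(G)$. Under it, buyer $i$ receives option $t$ with probability
\[
\mu_{it}=\frac{a_{it}\,Z(G-i-t)}{Z(G)} .
\]
The {\em loss} of the choice $(i,t)$ is $\ell(i,t)=\Phi(G)-\Phi(G-i-t)-w_{it}$.

\begin{lemma}\label{lem:loss}
For every buyer $i$ and option $t$, $\ell(i,t)\le T\ln(1/\mu_{it})$ and $\ell(i,t)\le2+2\xi$.
\end{lemma}
\begin{proof}
We have $\Phi(G)-\Phi(G-i-t)=T\ln(1/\mu_{it})+T\ln a_{it}$ and $T\ln a_{it}\le w_{it}$, which gives the first bound. For the second, let $x$ be a buyer or an item. Splitting the matchings according to the partner of $x$ shows that $Z(G)\le(1+ne^{1/T})Z(G-x)\le Le^{1/T}Z(G-x)$. So each of the two deletions lowers $\Phi$ by at most $1+\xi$.
\end{proof}

\begin{definition}
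A pair $(i,t)$ is {\em likely} if $\mu_{it}\ge L^{-3}$, and {\em bad} if $\mu_{it}<L^{-12}$. A matching $N$ is {\em likely} if $(i,N(i))$ is likely for every buyer $i$.
\end{definition}

By Lemma~\ref{lem:loss}, a choice that is not bad has loss at most $12\xi$. Our goal is to keep the arriving buyer away from her bad options.

\vspace{0.1in}
\noindent{\bf Base Prices.} For every option $t$ and buyer $i$, let
\[
\beta_t=\frac{Z(G-t)}{Z(G)}\in(0,1],\qquad \alpha_i=\sum_t a_{it}\beta_t,\qquad q_{it}=\frac{a_{it}\beta_t}{\alpha_i}.
\]
Thus $\beta_\bot=1$ and $\sum_tq_{it}=1$. At the prices $\gamma-T\ln\beta_j$, the utility of $i$ from $t$ is $T\ln(\alpha_iq_{it})$. The next lemma compares $q$ with $\mu$. Its proof is deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem:switch}
For every buyer $i$ and option $t$:
\begin{enumerate}
\item $Z(G-i-t)/Z(G)\le2\beta_t/\alpha_i$. In particular, $\mu_{it}\le2q_{it}$.
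\item $q_{it}/q_{i\bot}\le\mu_{it}/\mu_{i\bot}$.
\end{enumerate}
\end{lemma}

The base prices do not suffice, since a bad option may still have a large $q_{it}$. We correct them with the help of a sampled matching.

\vspace{0.1in}
\noindent{\bf Chains.} Fix a likely matching $N$. Chains are the paths of the preference graph that is based on $N$ and keeps only the bad pairs.

\begin{definition}
A {\em chain} is a sequence $P=(i_0,\dots,i_h)$ of distinct buyers, $h\ge0$, such that every $j_r=N(i_r)$ is an item and $(i_{r-1},j_r)$ is bad for $r=1,\dots,h$. Its {\em weight} is
\[
\omega(P)=\frac{\prod_{r=1}^h q_{i_{r-1}j_r}}{\prod_{r=0}^h q_{i_rj_r}} .
\]
A {\em back edge} of $P$ is a likely pair $(i_r,j_s)$ with $r>s$. The chain is {\em plain} if it has no back edge, and {\em almost plain} if it has no back edge other than possibly $(i_h,j_0)$.
\end{definition}

Define
\[
\Omega(N)=\sum_{P\text{ almost plain}}\omega(P),\qquad\qquad
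\Lambda(N)=\sum_{P\text{ almost plain},\ h\ge1}\omega(P)\,q_{i_hj_0}.
\]
A matching $N$ is {\em regular} if it is likely, $\Omega(N)\le L^3$, and $\Lambda(N)\le L^{-7}$. The following lemma says that a typical matching has few chains of large weight.

\begin{lemma}\label{lem:count}
A matching drawn from the Gibbs distribution is regular with probability at least $1-1/L$.
\end{lemma}
\begin{proof}
Fix a buyer $i$ and an item $j$. Consider all pairs $(N,P)$ in which $N$ is a likely matching and $P$ is an almost plain chain of $N$ with $i_h=i$ and $j_0=j$. Let $N'$ be obtained from $N$ by deleting the edges $(i_r,j_r)$ for $0\le r\le h$ and adding the edges $(i_{r-1},j_r)$ for $1\le r\le h$. Then $N'$ is a matching of $G-i-j$. Substituting the definition of $q$ into $\omega(P)$, all factors $\alpha$ and $\beta$ cancel except for $\alpha_i$ and $\beta_j$, and we get
\begin{equation}\label{eq:flip}
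a(N)\,\omega(P)=a(N')\,\frac{\alpha_i}{\beta_j}.
\end{equation}

We claim that $N'$ determines $(N,P)$. Since $N$ is likely, the bad edges of $N'$ are exactly the $h$ added ones. So $N'$ determines $h$ and the sets $X=\{i_0,\dots,i_h\}$ and $Y=\{j_0,\dots,j_h\}$, and $N$ agrees with $N'$ outside these sets. If $h=0$ we are done. If $h\ge1$, then $N$ matches $X$ to $Y$ using likely pairs other than $(i,j)$. As $P$ is almost plain, every such pair $(i_r,j_s)$ has $r\le s$, and so these pairs contain only one perfect matching between $X$ and $Y$. This determines $N$. We then recover $P$ by starting at $j$ and following edges of $N$ and $N'$ alternately. This proves the claim.

Summing \eqref{eq:flip} and applying Lemma~\ref{lem:switch}, we obtain
\[
\sum_{(N,P)}\frac{a(N)}{Z(G)}\,\omega(P)\le\frac{\alpha_i}{\beta_j}\cdot\frac{Z(G-i-j)}{Z(G)}\le2 .
\]
Next, \eqref{eq:flip} gives $a(N)\,\omega(P)\,q_{ij}=a(N')\,a_{ij}$. This is the weight of the matching of $G$ obtained by adding $(i,j)$ to $N'$, and for $h\ge1$ that matching contains a bad edge. The Gibbs probability of containing a bad edge is at most $n^2L^{-12}$. Hence
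\[
\sum_{(N,P):\,h\ge1}\frac{a(N)}{Z(G)}\,\omega(P)\,q_{ij}\le n^2L^{-12}.
\]

Now sum over the at most $n^2$ choices of $(i,j)$, and set $\Omega=\Lambda=0$ for matchings that are not likely. We get $\mathbb E[\Omega]\le2n^2$ and $\mathbb E[\Lambda]\le n^4L^{-12}$. The sample fails to be likely with probability at most $n(n+1)L^{-3}$. By Markov's inequality and $n\le L/10$, it fails to be regular with probability at most
\[
n(n+1)L^{-3}+2n^2L^{-3}+n^4L^{-5}\le1/L. \qedhere
\]
\end{proof}

\noindent{\bf Correcting the Prices.} From now on $N$ is regular, and we write $\Omega$ and $\Lambda$ for $\Omega(N)$ and $\Lambda(N)$. A likely pair has $q\ge L^{-3}/2$ by Lemma~\ref{lem:switch}. Consequently,
\begin{equation}\label{eq:closed}
\sum_{P\text{ almost plain but not plain}}\omega(P)\le2L^3\Lambda .
\end{equation}

Let $b_i=\sum_{t:\,(i,t)\text{ bad}}q_{it}\le1$. Set $y_t=1$ if $t=\bot$ or if $t$ is an item that $N$ leaves unsold. For an item $j=N(i)$ set
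\begin{equation}\label{eq:y}
y_j=1+\sum_{P=(i_0,\dots,i_h)\text{ plain},\ i_0=i}\omega(P)\,b_{i_h}.
\end{equation}
Then $1\le y_t\le1+\Omega\le2L^3$ for every option $t$. We will discount item $j$ by $T\ln y_j$. After this discount, buyer $i$ prefers $N(i)$ to $t$ by a margin of $T\ln(1/\rho_{it})$, where
\[
\rho_{it}=\frac{q_{it}\,y_t}{q_{i,N(i)}\,y_{N(i)}} .
\]

\begin{lemma}\label{lem:rho}
If $N(i)=\bot$, then $\rho_{it}\le1/2$ for every bad pair $(i,t)$. If $N(i)$ is an item, then $\sum_{t:\,(i,t)\text{ bad}}\rho_{it}\le1$.
\end{lemma}
\begin{proof}
If $N(i)=\bot$ then $(i,\bot)$ is likely. Part 2 of Lemma~\ref{lem:switch} gives $\rho_{it}\le L^{-12}\cdot L^3\cdot2L^3\le1/2$.

Now let $i_0=i$, and let $j_0=N(i)$ be an item. Expanding each $y_t$ by its definition,
\begin{equation}\label{eq:expand}
y_{j_0}\sum_{t:\,(i,t)\text{ bad}}\rho_{it}
=\frac{b_i}{q_{ij_0}}+\sum_{Q}\frac{q_{ij_1}}{q_{ij_0}}\,\omega(Q)\,b_{i_h},
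\end{equation}
where $Q=(i_1,\dots,i_h)$ ranges over the plain chains for which $(i,j_1)$ is bad. We must show that the right-hand side is at most $y_{j_0}$.

The term $b_i/q_{ij_0}$ is the term of the one-buyer chain $(i)$ in \eqref{eq:y}. Suppose that none of the pairs $(i_r,j_0)$ with $r\ge1$ is likely. Then $i$ does not occur in $Q$, the sequence $(i,i_1,\dots,i_h)$ is a plain chain, and the term of $Q$ in \eqref{eq:expand} is the term of this chain in \eqref{eq:y}. All of these terms together contribute at most $y_{j_0}-1$.

For each remaining $Q$, let $r\ge1$ be the first index for which $(i_r,j_0)$ is likely. We split into two cases.
\begin{itemize}
\item Case 1: $i_r\ne i$. Then $P_1=(i_0,\dots,i_r)$ is a chain that is almost plain but not plain. If $r=h$, the term of $Q$ is at most $\omega(P_1)$. Otherwise it is at most $\omega(P_1)\,\omega(P_2)$, where $P_2=(i_{r+1},\dots,i_h)$ is plain. The two pieces determine $Q$, so by \eqref{eq:closed} this case contributes at most $2L^3\Lambda(1+\Omega)$.
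\item Case 2: $i_r=i$. Then $r\ge2$, because $(i,j_1)$ is bad while $(i,j_0)$ is likely. Both $P_1=(i_0,\dots,i_{r-1})$ and $P_2=(i_r,\dots,i_h)$ are plain chains, and the term of $Q$ is at most $\omega(P_1)\,q_{i_{r-1}j_0}\,\omega(P_2)$. This case contributes at most $\Lambda\Omega$.
\end{itemize}
The two cases contribute at most $L^{-7}\big(2L^3(1+L^3)+L^3\big)\le5/L\le1$, as required.
\end{proof}

Call $t$ a {\em rival} of $i$ if $(i,t)$ is bad and $\rho_{it}>1/2$. By Lemma~\ref{lem:rho}, each buyer has at most one rival, and a buyer with $N(i)=\bot$ has none. Rivals can form cycles, but each cycle has some margin to spare.

\begin{lemma}\label{lem:cycle}
Let $P=(i_0,\dots,i_h)$ be a chain such that $(i_h,j_0)$ is bad, and write $j_{h+1}=j_0$. Then $\prod_{r=0}^h\rho_{i_rj_{r+1}}\le1/e$.
\end{lemma}
\begin{proof}
We have $h\ge1$, since $(i_0,j_0)$ is likely. The factors $y$ cancel, so the product equals $\omega(P)\,q_{i_hj_0}$. If $P$ is plain, this is at most $\Lambda\le1/e$.

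Otherwise let $P'=(i_s,\dots,i_r)$ be a shortest subchain that has a back edge. Its only back edge is $(i_r,j_s)$, so $\omega(P')\le2L^3\Lambda$ by \eqref{eq:closed}. Therefore
\[
\prod_{x=s}^{r-1}\rho_{i_xj_{x+1}}=\omega(P')\,q_{i_rj_r}\,\frac{y_{j_r}}{y_{j_s}}\le4L^6\Lambda\le\frac4L\le\frac1e .
\]
The other factors of the product are at most $1$ by Lemma~\ref{lem:rho}.
\end{proof}

\noindent{\bf The Random Offset.} It remains to create a margin against the rivals. This is the step that we described for the path market.

\begin{lemma}\label{lem:shift}
There are random numbers $g_t\in[0,1/2)$, with $g_\bot=0$, such that for each buyer $i$ the following holds with probability at least $1-3\tau$:
\begin{equation}\label{eq:margin}
\ln(1/\rho_{it})+g_{N(i)}-g_t\ge\tau\qquad\text{for every bad pair }(i,t).
\end{equation}
\end{lemma}
\begin{proof}
Form a directed graph on the items sold in $N$. Draw an arc from $j=N(i)$ to $t$ if $t$ is the rival of $i$ and is sold in $N$, and let $\sigma_j=\ln(1/\rho_{it})\ge0$. Every vertex has out-degree at most one, so each weakly connected component contains at most one cycle. By Lemma~\ref{lem:cycle}, the sum $S$ of the numbers $\sigma_j$ along a cycle is at least $1$.

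We assign an increment $d_j$ to the arc leaving $j$.
\begin{itemize}
\item On a cycle with $c\le1/\tau$ arcs, set $d_j=\tau-c\tau\sigma_j/S$. These increments sum to zero.
\item From each longer cycle, delete one arc uniformly at random.
\item On all other arcs, set $d_j=\tau$.
\end{itemize}
Every surviving arc has $\tau-\sigma_j\le d_j\le\tau$, and the increments sum to zero on every surviving cycle. Hence there are numbers $H_j$ with $H_j-H_t=d_j$ on every surviving arc $j\to t$. Draw $\theta$ uniformly from $[0,1/2)$, independently of the deletions, and set $g_j=(H_j+\theta)\bmod\frac12$ for the items sold in $N$. For all other options set $g_t=0$.

Fix a buyer $i$. If $(i,t)$ is bad and $t$ is not her rival, then the left-hand side of \eqref{eq:margin} is at least $\ln2-1/2>1/6\ge\tau$. So suppose that $i$ has a rival $t$, and let $j=N(i)$. If $t=\bot$ or $t$ is unsold, then \eqref{eq:margin} can fail only when $g_j<\tau$, which has probability $2\tau$.

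Otherwise $j\to t$ is an arc, and it is deleted with probability at most $\tau$. If it survives, then $g_j=(g_t+d_j)\bmod\frac12$. This is at least $g_t+d_j$ unless $g_t+d_j\ge1/2$, which has probability at most $2\tau$. When $g_j\ge g_t+d_j$, we have $\sigma_j+g_j-g_t\ge\sigma_j+d_j\ge\tau$.
\end{proof}

\subsection{The Pricing Scheme}

The seller runs Algorithm~\ref{alg} before every arrival.

\vspace{5pt}
\begin{algorithm}[H]
\caption{One round of the robust pricing scheme.}\label{alg}
\KwIn{The remaining market $G$.}
\KwOut{A price for every remaining item.}
Draw a matching $N$ from the Gibbs distribution of $G$.\\
If $N$ is not regular, price every item at $1$ and stop.\\
Compute the numbers $y_j$ from \eqref{eq:y}, and draw the numbers $g_j$ as in Lemma~\ref{lem:shift}.\\
\Return the prices $p_j=\gamma-T\ln\big(\beta_j\,y_j\,e^{g_j}\big)$.
\end{algorithm}
\vspace{5pt}

\begin{lemma}\label{lem:round}
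The prices returned by Algorithm~\ref{alg} are positive. For each fixed buyer $i$, with probability at least $1-3\tau-1/L$, none of her $\delta$-best options is bad.
\end{lemma}
\begin{proof}
When $N$ is regular we have $\beta_jy_je^{g_j}\le2L^3e^{1/2}<L^4$, so $p_j>\gamma-4T\ln L=0$. Moreover, for every option $t$, including $\bot$,
\[
u_{it}=T\ln\big(\alpha_i\,q_{it}\,y_t\,e^{g_t}\big).
\]
By Lemmas~\ref{lem:count} and~\ref{lem:shift}, with probability at least $1-3\tau-1/L$ the matching $N$ is regular and \eqref{eq:margin} holds for $i$. In that event, every bad pair $(i,t)$ satisfies
\[
u_{i,N(i)}-u_{it}=T\big(\ln(1/\rho_{it})+g_{N(i)}-g_t\big)\ge T\tau=2\delta ,
\]
so $t$ is not $\delta$-best.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0$ be the initial market. The term of an optimal matching in $Z(G_0)$ shows that $\Phi(G_0)\ge\OPT-\gamma n$. After the last round there are no buyers, so $\Phi=0$. The welfare therefore equals $\Phi(G_0)$ minus the sum of the losses of the $n$ rounds.

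Condition on the history before a round and on the buyer $i$ selected for it. The seller's randomness is fresh, so Lemma~\ref{lem:round} applies to $i$. By Lemma~\ref{lem:loss}, the loss of the round is at most $12\xi$ if the choice is not bad, and at most $12\xi+2$ in any case. If $i$ behaves as a $\delta$-buyer, she makes a bad choice with probability at most $3\tau+1/L$. At most $k$ further bad choices come from the exceptional buyers. Hence the expected welfare is at least
\[
\OPT-\gamma n-n\big(12\xi+6\tau+2/L\big)-2k=\OPT-n\big(28\xi+2/L\big)-2k .
\]
Since $2/L\le\delta\le\xi$, the theorem follows.
\end{proof}

Corollary~\ref{cor:main} is derived in Appendix~\ref{app}.

\section{Walrasian Prices Are Not Robust}\label{sec:negative}

\begin{proof}[Proof of Theorem~\ref{thm:walras}]
The market has $2r$ layers, each consisting of two gadgets. Gadget $x$ has three buyers $A_x,B_x,C_x$ and three items $s_x,e_x,f_x$. The following values are $1$, and all others are $0$.
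\begin{itemize}
\item $A_x$ values $s_x$ and $e_x$, as well as $s_{x'}$ for both gadgets $x'$ of the next layer, if there is one.
\item $B_x$ values $e_x$.
\item $C_x$ values $s_x$ and $f_x$.
\end{itemize}
The {\em standard matching} gives $s_x,e_x,f_x$ to $A_x,B_x,C_x$, respectively. Thus $\OPT=n=12r$.

The adversary plays $r/2$ phases. Between phases, every gadget is either {\em intact}, meaning that all six of its members are present, or {\em finished}, meaning that at most its item $f_x$ is present. Every layer will keep at least one intact gadget. The standard matching on the intact gadgets is then optimal for the remaining market.

At the start of a phase, the adversary picks $c\in\{1,\dots,r\}$ uniformly among the numbers not picked before. Layers $2c-1$ and $2c$ are still untouched. The adversary selects the buyer $A_x$, where $x$ is the first gadget of layer $2c-1$. The seller posts Walrasian prices $\mathbf p$, and $s_x$ is a best option of $A_x$. There are two cases.
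\begin{itemize}
\item Case 1: some gadget $x'$ of layer $2c$ has $p_{s_{x'}}\le p_{s_x}+\delta$. Then $A_x$ takes $s_{x'}$, which is $\delta$-best. In the remaining market, consider the matching
\[
C_x\mapsto s_x,\qquad B_x\mapsto e_x,\qquad A_{x'}\mapsto e_{x'},\qquad C_{x'}\mapsto f_{x'},\qquad B_{x'}\mapsto\bot,
\]
extended by the standard matching on the intact gadgets. It serves all buyers but one. It is optimal, because the remaining $A$- and $B$-buyers of layers $2c,\dots,2r$ value only the remaining $s$- and $e$-items of these layers, and outnumber them by one.

The five listed buyers now arrive in turn and take the listed options. What remains of the matching stays optimal after each arrival, so each of these options is best at whatever Walrasian prices are posted. This finishes $x$ and $x'$, with welfare $5$ instead of $6$.
\item Case 2: there is no such gadget. Then $A_x$, $B_x$ and $C_x$ arrive in turn and take their standard items. These are best options for the same reason. This finishes $x$.
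\end{itemize}
Each layer is involved in at most one phase and loses at most one gadget, as promised. After the last phase, the remaining buyers take their standard items. The welfare is $n$ minus the number of phases in Case 1.

It remains to bound the probability of Case 1. Fix the history before a phase and the prices $\mathbf p$ posted in its first round. These prices are independent of $c$. Let $m_l$ be the lowest price of an item $s_x$ over the intact gadgets $x$ of layer $l$. In every intact gadget, $s_x$ is a best option of $A_x$. Since every layer has an intact gadget, it follows that
\[
0\le m_1\le m_2\le\dots\le m_{2r}\le1 .
\]
So fewer than $1/\delta$ numbers $c$ have $m_{2c}>m_{2c-1}+\delta$, and every other choice of $c$ leads to Case 1. The adversary chooses among at least $r/2\ge2/\delta$ numbers, so Case 1 has probability at least $1/2$. The expected loss is therefore at least $r/4=n/48$.
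\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:positive}}\label{app}

\subsection{Proof of Lemma~\ref{lem:switch}}

\begin{proof}
View matchings as sets of buyer--item edges. Let $M_1$ and $M_2$ be matchings, and let $x$ be a buyer not covered by $M_1$. The component $P_x$ of $x$ in $M_1\triangle M_2$ is a path that starts at $x$, possibly with no edges. It enters items by edges of $M_2$ and buyers by edges of $M_1$. {\em Switching at $x$} replaces $(M_1,M_2)$ by $(M_1\triangle P_x,\,M_2\triangle P_x)$. The result is a pair of matchings with the same product of weights, in which the second matching does not cover $x$. The symmetric difference is unchanged, so for a fixed $x$ the operation is injective.

We begin with part 2, which is trivial for $t=\bot$. Let $t$ be an item, let $M_1$ be a matching of $G-i$, and let $M_2$ be a matching of $G-t$. The path $P_i$ avoids $t$, since $t$ has no edge in $M_2$. So switching at $i$ gives a matching of $G$ and a matching of $G-i-t$. Hence
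\[
Z(G-i)\,Z(G-t)\le Z(G)\,Z(G-i-t).
\]
Multiplying by $a_{it}/Z(G)^2$ gives $\mu_{i\bot}\,a_{it}\beta_t\le\mu_{it}$, and $a_{it}\beta_t=q_{it}/q_{i\bot}$.

For part 1, let $G^+$ be $G$ with an additional buyer $i'$ who has the same values as $i$. Splitting the matchings according to the option of $i'$ gives $Z(G^+)=\alpha_iZ(G)$. Let $M_1$ be a matching of $G-i-t$ and let $M_2$ be a matching of $G^+$. Neither $i$ nor $i'$ has an edge in $M_1$, so $P_i$ and $P_{i'}$ are different components, and at least one of them avoids $t$. Let $x=i$ if $P_i$ avoids $t$, and let $x=i'$ otherwise. After switching at $x$, the first matching covers neither $t$ nor the twin of $x$, and the second matching does not cover $x$. Up to renaming the twins, they are a matching of $G-t$ and a matching of $G$. There are two possibilities for $x$, so
\[
Z(G-i-t)\cdot\alpha_iZ(G)\le2\,Z(G-t)\,Z(G).
\]
Dividing by $\alpha_iZ(G)^2$ proves the first claim of part 1. Multiplying that claim by $a_{it}$ gives $\mu_{it}\le2q_{it}$.
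\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
For part 1, run the scheme on the estimates $w$, with $\delta=\eta^{2/3}/(\ln(10n/\eta))^{1/3}$. A buyer whose estimates are all within $\delta/2$ of her true values is a $\delta$-buyer with respect to $w$. By Markov's inequality there are at most $2\eta n/\delta$ other buyers. The welfare of any matching differs by at most $\eta n$ between $v$ and $w$. By Theorem~\ref{thm:main}, the expected loss in the true values is at most
\[
30n\sqrt{\delta\ln(10n/\delta)}+4\eta n/\delta+2\eta n=O\big(n(\eta\log(10n/\eta))^{1/3}\big).
\]

For part 2, choose $\delta=\Theta(\varepsilon^2/\log(n/\varepsilon))$ small enough that the loss in Theorem~\ref{thm:main} is at most $\varepsilon n$. Round every price of the scheme up to a multiple of $\delta$, and replace every rounded price above $1$ by $3$. This leaves at most $1/\delta+1$ possible prices.

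Let $t$ be a best option at the new prices. At the original prices, its utility is at least as large as at the new ones, and in particular is non-negative. An option whose price was only rounded has original utility at most $\delta$ above its new utility. An option whose price was replaced by $3$ has original utility below $\delta$. So $t$ is $\delta$-best at the original prices, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
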